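\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[A short proof of stability on an irrational torus]{A short proof of
stability for the cubic nonlinear Schr\"odinger equation on an irrational torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Staffilani and Wilson says that on an irrational two-dimensional
torus, if a solution of the cubic nonlinear Schr\"odinger equation (NLSE) starts
with size $\varepsilon$ and with Fourier support in a box, then its modes outside
the box stay below $\varepsilon^{\gamma}$, for any $\gamma<3$, until time
$\varepsilon^{-2}$. In this paper we prove the theorem without a normal form
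transformation and without a resonant system. Conservation of mass controls the
modes inside the box, and one integration by parts followed by Gronwall's
inequality controls the others.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec.intro}

We study small solutions of the defocusing cubic Nonlinear Schr\"odinger
Equation (NLSE)
\begin{align}\label{NLS}
\left\{\begin{array}{ll}
i\partial_t\psi=\Delta\psi-|\psi|^2\psi, & x\in\mathbb{T}^2_\omega,\ t\ge0,\\
\psi(0)=\psi_0\in H^s(\mathbb{T}^2_\omega),
\end{array}\right.
\end{align}
on the torus
$\mathbb{T}^2_\omega=\mathbb{R}/\omega_1\mathbb{Z}\times\mathbb{R}/\omega_2\mathbb{Z}$,
where $\omega\in\mathbb{R}^2_+$. On the circle, integrability keeps the Sobolev
norms of smooth solutions bounded. With two space variables energy can move to
high modes, and the way it moves depends on the shape of the torus.

On the square torus, Colliander, Keel, Staffilani, Takaoka and Tao
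\cite{CKSTT10} constructed solutions whose $H^s$ norm, $s>1$, is at first
arbitrarily small and later arbitrarily large. Carles and Faou \cite{CF12} found
data of size $\varepsilon$, made of five modes, that excite high frequencies
within time $O(\varepsilon^{-2})$. Staffilani and Wilson \cite{SW20} showed that
this fast cascade cannot happen on an irrational torus. On much longer time
scales growth does occur on irrational tori, as Giuliani and Guardia proved in
\cite{GG22}. Hrabski, Pan, Staffilani and Wilson \cite{HPSW} studied confinement
in frequency for a quasi-resonant truncation of \eqref{NLS}. Recently Xie
\cite{X26} refined the estimate of \cite{SW20} to a hierarchy of $H^1$ bounds on
successive layers of frequencies. Our purpose is to give an elementary proof of
the theorem of \cite{SW20}.

We expand $\psi=\sum_{k\in\mathbb{Z}^2}\hat\psi_ke_k$, where
$k=(k^{(1)},k^{(2)})$ and
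$e_k(x)=\exp\big(2\pi i\sum_{r=1}^2k^{(r)}x_r/\omega_r\big)$. Then
$-\Delta e_k=\lambda_ke_k$ with
\begin{align*}
\lambda_k=\alpha_1\big(k^{(1)}\big)^2+\alpha_2\big(k^{(2)}\big)^2,
\qquad \alpha_r=4\pi^2/\omega_r^2 .
\end{align*}
The torus is called {\bf irrational} if\footnote{This is the condition
$\omega_1^2/\omega_2^2\notin\mathbb{Q}$ of \cite{HPSW} and \cite{X26}. In
\cite{SW20} the hypothesis is that a vector $\omega$ has rationally independent
entries, and in the proof (Sections 3 and 4 there) those entries are the
coefficients of $\lambda_k$, so the hypothesis is again \eqref{irr}. It cannot be
read as a condition on the side lengths themselves: by Proposition \ref{sharp}
the theorem fails on the torus with sides $1$ and $\sqrt2$.}
\begin{align}\label{irr}
\alpha_1/\alpha_2\notin\mathbb{Q}.
\end{align}
Let $h^s$ be the space of sequences $u=\{u_k\}_{k\in\mathbb{Z}^2}$ for which
\begin{align*}
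\|u\|_s^2:=\sum_{k\in\mathbb{Z}^2}\langle k\rangle^{2s}|u_k|^2<\infty,
\qquad \langle k\rangle:=(1+|k|^2)^{1/2}.
\end{align*}
We put $\|\psi\|_s:=\|\hat\psi\|_s$ and $Q_M:=\mathbb{Z}^2\cap[-M,M]^2$.

\begin{theorem}[Staffilani and Wilson]\label{mainthm}
Let $\mathbb{T}^2_\omega$ be irrational, and let $s>1$, $\gamma<3$ and $M>0$.
There is $\varepsilon_0=\varepsilon_0(s,M,\omega,\gamma)>0$ with the following
property. If $\supp\hat\psi_0\subset Q_M$ and
$0<\|\psi_0\|_s=\varepsilon<\varepsilon_0$, then \eqref{NLS} has exactly one
solution $\psi\in C([0,\varepsilon^{-2}];H^s(\mathbb{T}^2_\omega))$, and
\begin{align*}
|\hat\psi_j(t)|<\varepsilon^\gamma
\qquad\mbox{for } j\notin Q_M \mbox{ and } 0\le t\le\varepsilon^{-2}.
\end{align*}
\end{theorem}

We will obtain it from an estimate that shows the dependence on time.

\begin{theorem}\label{quant}
Let $\mathbb{T}^2_\omega$ be irrational, and let $s>1$ and $M>0$. There is
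$C=C(s,M,\omega)>0$ with the following property. Suppose that
$\varepsilon,T>0$ satisfy
\begin{align}\label{time}
C\varepsilon^2e^{C\varepsilon^2T}<1.
\end{align}
If $\supp\hat\psi_0\subset Q_M$ and $\|\psi_0\|_0\le\varepsilon$, then
\eqref{NLS} has exactly one solution
$\psi\in C([0,T];H^s(\mathbb{T}^2_\omega))$, and
\begin{align}\label{tail}
\Big(\sum_{j\notin Q_M}\langle j\rangle^{2s}|\hat\psi_j(t)|^2\Big)^{1/2}
\le C\varepsilon^3e^{C\varepsilon^2t}\qquad\mbox{for } 0\le t\le T.
\end{align}
\end{theorem}

\begin{remark}\label{compare}
The proof in \cite{SW20} constructs an infinite dimensional Birkhoff
transformation and truncates the new Hamiltonian. It then shows that solutions of
the truncated system are analytic in time, proves by induction that all their
Taylor coefficients vanish outside $Q_M$, and returns to \eqref{NLS} through a
stability estimate and the inverse transformation. The proof in \cite{X26} uses
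Poincar\'e--Dulac changes of variables, an approximate solution, stability
estimates, and an a priori $H^s$ bound of Br\'ezis--Gallou\"et type. None of
these steps is needed below. We do not, however, recover the finer layer
estimates of \cite{X26}.
\end{remark}

The reason for the simplification is that Theorem \ref{mainthm} does not require
us to know how the modes in $Q_M$ move. It is enough that they are small, which
follows from conservation of mass because there are finitely many of them, and
that their amplitudes vary slowly, which follows from the equation. We can
therefore estimate the high modes of the true solution directly. A cubic term
that contains a high mode is handled by Gronwall's inequality, whether it is
resonant or not. Only finitely many terms force the high modes without containing
one, and by \eqref{irr} each of them oscillates.

Section \ref{sec.primer} writes \eqref{NLS} as an ordinary differential equation
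in $h^s$. Section \ref{sec.resonances} contains the only use of irrationality.
The estimate for the high modes is in Section \ref{sec.dynamics}, and both
theorems are deduced from it in Section \ref{sec.proof}. Appendix \ref{app.A},
which is not needed for the proofs, shows that neither \eqref{irr} nor the power
$\varepsilon^3$ can be improved.

The individual tools are known. Section \ref{sec.primer} is standard, and Lemma
\ref{nonres} is the special case that we need of the decoupling of resonances
observed in \cite{SW20}. Integration by parts in time is the classical device of
averaging theory; for dispersive equations see \cite{BIT11} and \cite{GKO13}.
Closest in technique is the work of Carles, Dumas and Sparber \cite{CDS10}, used
in \cite{CF12}, where this device, an algebra estimate and Gronwall's inequality
justify the resonant approximation of the NLSE. Choosing the terms to be removed
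according to their input frequencies is also the principle of the filter in
\cite{X26}. What we add is that, once the mass is used, these tools apply to the
high modes of the solution itself, with no second system to compare it to.

\section{Primer on the Interaction Representation}\label{sec.primer}

From now on $s>1$, $M$ and $\omega$ are fixed, and the constants implicit in
$\lesssim$ and $O(\cdot)$ depend on nothing else. Set
$u_k(t):=e^{-i\lambda_kt}\hat\psi_k(t)$, so that $|u_k|=|\hat\psi_k|$. Taking
Fourier coefficients, we see that a function $\psi$ that is continuous in time
with values in $H^s$ solves \eqref{NLS} if and only if $u(0)=\hat\psi_0$ and
\begin{align}\label{ode}
\dot u_k=F(t,u)_k:=i\sum_{k_1+k_2-k_3=k}e^{i\Omega t}\,
u_{k_1}u_{k_2}\bar u_{k_3},
\qquad \Omega:=\lambda_{k_1}+\lambda_{k_2}-\lambda_{k_3}-\lambda_k .
\end{align}

\begin{lemma}\label{local}
For all $t\in\mathbb{R}$ and $u,v\in h^s$,
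\begin{align}\label{lip}
\|F(t,u)-F(t,v)\|_s\lesssim\big(\|u\|_s+\|v\|_s\big)^2\|u-v\|_s .
\end{align}
For each $u(0)\in h^s$, equation \eqref{ode} has a unique maximal solution
$u\in C([0,t^*);h^s)$. This solution is $C^1$, it is unbounded in $h^s$ if
$t^*<\infty$, and $\|u(t)\|_0$ is constant.
\end{lemma}

\begin{proof}
Since $s>1$, the Cauchy--Schwarz inequality gives $h^s\subset\ell^1$. Together
with $\langle k+k'\rangle^s\lesssim\langle k\rangle^s+\langle k'\rangle^s$ and
Young's inequality, this yields the algebra property
$\|fg\|_s\lesssim\|f\|_s\|g\|_s$. Now $F(t,\cdot)$ is the map
$\psi\mapsto i|\psi|^2\psi$ conjugated by a strongly continuous group of
isometries. Hence $F$ is continuous on $\mathbb{R}\times h^s$ and satisfies
\eqref{lip}. The Picard--Lindel\"of theorem in $h^s$ gives the unique maximal
solution, its regularity and the blow-up criterion. Finally, by Parseval's
identity, $\frac{d}{dt}\|u\|_0^2$ is the mean over the torus of
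$2\operatorname{Re}(i|\psi|^4)=0$.
\end{proof}

\section{Resonances}\label{sec.resonances}

Three modes of the box cannot resonate with a mode outside it.

\begin{lemma}\label{nonres}
Assume \eqref{irr}. If $k_1,k_2,k_3\in Q_M$ and $k=k_1+k_2-k_3\notin Q_M$, then
$\Omega\neq0$.
\end{lemma}

\begin{proof}
Substituting $k_3=k_1+k_2-k$ in the definition of $\Omega$ gives
\begin{align}\label{factor}
\Omega=-2(\alpha_1n_1+\alpha_2n_2),\qquad
n_r:=\big(k^{(r)}-k_1^{(r)}\big)\big(k^{(r)}-k_2^{(r)}\big)\in\mathbb{Z}.
\end{align}
For some $r$ we have $|k^{(r)}|>M$, and for that $r$ both factors of $n_r$ are
nonzero. By \eqref{irr}, $\Omega\ne0$.
\end{proof}

\section{Dynamics}\label{sec.dynamics}

We split each $v\in h^s$ as $v=v^l+v^h$, where $v^l$ is supported in $Q_M$ and
$v^h$ is supported outside $Q_M$. Let $u$ be the maximal solution of \eqref{ode}
for data satisfying
\begin{align*}
u^h(0)=0,\qquad \|u(0)\|_0\le\varepsilon .
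\end{align*}
Conservation of mass bounds the low modes for as long as the solution exists:
\begin{align}\label{low}
\|u^l(t)\|_s\le(1+2M^2)^{s/2}\|u(t)\|_0\lesssim\varepsilon,
\qquad 0\le t<t^* .
\end{align}
The next lemma bounds the high modes.

\begin{lemma}\label{high}
Assume \eqref{irr}. There is $C=C(s,M,\omega)>0$ such that, if $0\le\tau<t^*$
and $\|u^h\|_s\le\varepsilon$ on $[0,\tau]$, then
\begin{align*}
\|u^h(t)\|_s\le C\varepsilon^3e^{C\varepsilon^2t}
\qquad\mbox{for } 0\le t\le\tau .
\end{align*}
\end{lemma}

\begin{proof}
By \eqref{low}, the hypothesis, and \eqref{lip} with $v=0$, we have
\begin{align}\label{slow}
\|u\|_s\lesssim\varepsilon\quad\mbox{ and }\quad
\|\dot u\|_s\lesssim\varepsilon^3\qquad\mbox{on }[0,\tau].
\end{align}
Since $u^h(0)=0$,
\begin{align}\label{split}
u^h(t)=\int_0^tF(\sigma,u^l(\sigma))^h\,d\sigma
+\int_0^t\big[F(\sigma,u(\sigma))-F(\sigma,u^l(\sigma))\big]^h\,d\sigma .
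\end{align}
By \eqref{lip} and \eqref{slow}, the second integrand has $h^s$ norm
$\lesssim\varepsilon^2\|u^h(\sigma)\|_s$.

The first integrand is a finite sum. It has one term $ie^{i\Omega\sigma}m(\sigma)$,
with $m=u_{k_1}u_{k_2}\bar u_{k_3}$, for each triple $k_1,k_2,k_3\in Q_M$ such
that $k=k_1+k_2-k_3\notin Q_M$, and this term sits at the mode $k\in Q_{3M}$. By
\eqref{slow}, $|m|\lesssim\varepsilon^3$ and $|\dot m|\lesssim\varepsilon^5$. By
Lemma \ref{nonres}, $\Omega\neq0$, and so
\begin{align*}
\Big|\int_0^tie^{i\Omega\sigma}m(\sigma)\,d\sigma\Big|
=\frac1{|\Omega|}\Big|e^{i\Omega t}m(t)-m(0)
-\int_0^te^{i\Omega\sigma}\dot m(\sigma)\,d\sigma\Big|
\lesssim\frac{\varepsilon^3+\varepsilon^5t}{|\Omega|}.
\end{align*}
The sum of $\langle k\rangle^s/|\Omega|$ over these finitely many triples
depends only on $s$, $M$ and $\omega$. The first integral in \eqref{split}
therefore has $h^s$ norm $\lesssim\varepsilon^3+\varepsilon^5t$.

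It follows that $y(t):=\varepsilon^3+\|u^h(t)\|_s$ satisfies
\begin{align*}
y(t)\le C\varepsilon^3+C\varepsilon^2\int_0^ty(\sigma)\,d\sigma,
\qquad 0\le t\le\tau,
\end{align*}
for some $C=C(s,M,\omega)$. Gronwall's inequality gives
$y(t)\le C\varepsilon^3e^{C\varepsilon^2t}$.
\end{proof}

\section{Proof of Theorems \ref{mainthm} and \ref{quant}}\label{sec.proof}

Let $C$ be the constant of Lemma \ref{high}, let $\varepsilon$, $T$ and $\psi_0$
be as in Theorem \ref{quant}, and let $u$ be the maximal solution of \eqref{ode}
with $u(0)=\hat\psi_0$. We claim that $\|u^h\|_s<\varepsilon$ on
$[0,T]\cap[0,t^*)$. If not, since $u^h(0)=0$, there is a first time $\tau$ in
this interval at which $\|u^h(\tau)\|_s=\varepsilon$. Lemma \ref{high} and
\eqref{time} then give
\begin{align*}
\varepsilon=\|u^h(\tau)\|_s\le C\varepsilon^3e^{C\varepsilon^2T}<\varepsilon,
\end{align*}
which is absurd. By the claim and \eqref{low}, $u$ is bounded in $h^s$ on
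$[0,T]\cap[0,t^*)$. Lemma \ref{local} now shows that $t^*>T$ and that the
solution on $[0,T]$ is unique. Lemma \ref{high} with $\tau=T$ gives
\eqref{tail}, and Theorem \ref{quant} is proved.

For Theorem \ref{mainthm}, use $\gamma<3$ to choose $\varepsilon_0>0$ with
\begin{align*}
Ce^C\varepsilon_0^2\le1\quad\mbox{ and }\quad Ce^C\varepsilon_0^{3-\gamma}\le1 .
\end{align*}
If $0<\|\psi_0\|_s=\varepsilon<\varepsilon_0$, then $\|\psi_0\|_0\le\varepsilon$
and \eqref{time} holds with $T=\varepsilon^{-2}$. Theorem \ref{quant} provides
the unique solution on $[0,\varepsilon^{-2}]$, and on this interval
\begin{align*}
|\hat\psi_j(t)|\le Ce^C\varepsilon^3<\varepsilon^\gamma
\end{align*}
for every $j\notin Q_M$. \qed

\begin{remark}
For $1\le\gamma<3$ and small $\varepsilon$, Theorem \ref{quant} also applies with
$T=\frac{3-\gamma}{2C}\,\varepsilon^{-2}\log(1/\varepsilon)$, because then
$C\varepsilon^3e^{C\varepsilon^2T}=C\varepsilon^{(3+\gamma)/2}
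<\varepsilon^\gamma\le\varepsilon$. The conclusion of Theorem \ref{mainthm} thus
lasts longer by a logarithmic factor. In particular, it does not depend on how
the norms and the Fourier coefficients are normalized. The same proof works for
the focusing equation, and in dimension $d$ when $s>d/2$ and
$\alpha_1,\dots,\alpha_d$ are rationally independent.
\end{remark}

\appendix

\section{Comparison with the rational case, and sharpness}\label{app.A}

Part (1) of the next proposition shows that Theorem \ref{mainthm} fails, for
every $\gamma>1$, on each torus that violates \eqref{irr}. On the square torus
this is the mechanism that starts the cascade of \cite{CF12}. Part (2) shows that
the power $\varepsilon^3$ in \eqref{tail} is optimal.

\begin{proposition}\label{sharp}
Let $s>1$.
\begin{enumerate}
\item If $\alpha_1/\alpha_2\in\mathbb{Q}$, there are $M,c>0$ and $j\notin Q_M$
such that, for every small $\varepsilon$, some solution of \eqref{NLS} with
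$\supp\hat\psi_0\subset Q_M$ and $\|\psi_0\|_s=\varepsilon$ satisfies
$|\hat\psi_j(t)|\ge c\varepsilon$ at a time $t\in[0,\varepsilon^{-2}]$.
\item For every $\omega$ and every $M\ge1$, there are $c>0$ and $j\notin Q_M$ for
which the same holds with $c\varepsilon^3$ in place of $c\varepsilon$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\|u(0)\|_s=\varepsilon$. As long as $\|u\|_s\le2\varepsilon$, estimate
\eqref{lip} gives $\|u(t)-u(0)\|_s\lesssim\varepsilon^3t$. By continuity and
Lemma \ref{local}, there is $\delta_0\in(0,1]$, independent of $\varepsilon$,
such that the solution exists and obeys both bounds for
$t\le\delta_0\varepsilon^{-2}$. For these times a second use of \eqref{lip} gives
\begin{align}\label{picard}
u_j(t)=u_j(0)+\int_0^tF(\sigma,u(0))_j\,d\sigma+O(\varepsilon^5t^2).
\end{align}
In each case below, $a>0$ is the constant that makes $\|\psi_0\|_s=\varepsilon$.

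(1) After exchanging the coordinates if necessary, $\alpha_1/\alpha_2=p/q$ with
integers $1\le p\le q$. Take $M=q$, $k_1=(1,1)$, $k_2=(q,-p)$ and
$\psi_0=a\varepsilon(e_0+e_{k_1}+e_{k_2})$. Then $j=k_1+k_2\notin Q_M$. Since
$k_1$ and $k_2$ are linearly independent, only the triples $(k_1,k_2,0)$ and
$(k_2,k_1,0)$ contribute to $F(\sigma,u(0))_j$. By \eqref{factor}, both have
$\Omega=-2(\alpha_1q-\alpha_2p)=0$. At $t=\delta\varepsilon^{-2}$, with
$\delta\le\delta_0$, formula \eqref{picard} gives
$u_j(t)=\big(2ia^3\delta+O(\delta^2)\big)\varepsilon$. It remains to fix a small
$\delta>0$.

(2) Take $k_1=(\lfloor M\rfloor,0)$ and $\psi_0=a\varepsilon(e_0+e_{k_1})$. Then
$j=2k_1\notin Q_M$. Only the triple $(k_1,k_1,0)$ contributes, and it has
$\Omega=-2\alpha_1\lfloor M\rfloor^2\neq0$. At $t=\pi/|\Omega|$, formula
\eqref{picard} gives $|u_j(t)|=2a^3\varepsilon^3/|\Omega|+O(\varepsilon^5)$.
\end{proof}

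\begin{thebibliography}{99}

\bibitem{BIT11} A. V. Babin, A. A. Ilyin and E. S. Titi, \emph{On the
regularization mechanism for the periodic Korteweg--de Vries equation}, Comm.
Pure Appl. Math. \textbf{64} (2011), 591--648.

\bibitem{CDS10} R. Carles, E. Dumas and C. Sparber, \emph{Multiphase weakly
nonlinear geometric optics for Schr\"odinger equations}, SIAM J. Math. Anal.
\textbf{42} (2010), 489--518.

\bibitem{CF12} R. Carles and E. Faou, \emph{Energy cascades for NLS on the
torus}, Discrete Contin. Dyn. Syst. \textbf{32} (2012), 2063--2077.

\bibitem{CKSTT10} J. Colliander, M. Keel, G. Staffilani, H. Takaoka and T. Tao,
\emph{Transfer of energy to high frequencies in the cubic defocusing nonlinear
Schr\"odinger equation}, Invent. Math. \textbf{181} (2010), 39--113.

\bibitem{GG22} F. Giuliani and M. Guardia, \emph{Sobolev norms explosion for the
cubic NLS on irrational tori}, Nonlinear Anal. \textbf{220} (2022);
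arXiv:2110.15845.

\bibitem{GKO13} Z. Guo, S. Kwon and T. Oh, \emph{Poincar\'e--Dulac normal form
reduction for unconditional well-posedness of the periodic cubic NLS}, Comm.
Math. Phys. \textbf{322} (2013), 19--48.

\bibitem{HPSW} A. Hrabski, Y. Pan, G. Staffilani and B. Wilson, \emph{Energy
transfer for solutions to the nonlinear Schr\"odinger equation on irrational
tori}, arXiv:2107.01459.

\bibitem{SW20} G. Staffilani and B. Wilson, \emph{Stability of the cubic
nonlinear Schr\"odinger equation on an irrational torus}, SIAM J. Math. Anal.
\textbf{52} (2020), 1318--1342. References are to the version arXiv:1806.01635.

\bibitem{X26} Y. Xie, \emph{Fourier energy strata for the cubic Schr\"odinger
equation}, preprint (2026), arXiv:2610.05165.

\end{thebibliography}

\end{document}
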